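\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hahn}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ac}{ac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\begin{document}

\title{Connected components of semi-algebraic sets in linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected components of a semi-algebraic set are semi-algebraic, but new polynomials are usually needed to describe them. For a set in $n$ variables defined in degree $d$, the best published constructions use degree $d^{O(n^3)}$. We prove that degree $c(n)\,d$ suffices, over every real closed field and for any number of defining polynomials. The dependence on $d$ is optimal. The proof combines a balanced Veronese embedding, a division theorem whose degree bound is independent of the rank, and a comparison of secants with tangents over a valued field.
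\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Background.}
Thom's lemma says that a sign condition on a univariate polynomial and all its derivatives defines a connected set. Thus, on the line, the components of a semi-algebraic set can be told apart without raising the degree. In several variables the components are still semi-algebraic, and describing them is one of the basic tasks of algorithmic real algebraic geometry \cite[Chapter 16]{BPR06}. We ask how large the degrees in such a description have to be.

\bigskip
\noindent\textbf{Challenge.}
Derivatives are no longer enough in the plane. The set $\{3x-2<y<x^2\}$ has two components, containing $(1/2,0)$ and $(3,8)$ respectively. The two defining polynomials and all their partial derivatives have the same signs at these points. The Jacobian determinant $2x-3$ does separate them. In general, however, repeatedly adjoining Jacobians gives no evident stopping rule. Eliminating variables does terminate, but a single resultant can already square the degree.

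\bigskip
\noindent\textbf{Previous Results.}
The generalized Thom lemma (see \cite{Efr} and \cite[Section 9.1]{BCR}) and cylindrical algebraic decomposition \cite{Col} eliminate one variable at a time, and give degree $O_n(d^{2^{n-1}})$. Singly exponential bounds were obtained by Canny, Grigor'ev and Vorobjov \cite{CGV} and by Heintz, Roy and Solern\'o \cite{HRS}. The best published bound known to us is $d^{O(n^3)}$, due to Basu, Pollack and Roy (\cite[Chapter 16]{BPR06}; see also \cite{BPR08}). It is, for instance, the bound used for the cells of a polynomial partition in \cite{AMS}. In all these results the exponent of $d$ grows with $n$, whereas the obvious lower bound is $d$.

\bigskip
\noindent\textbf{Contribution.}
We close this gap for every fixed $n$. Theorem \ref{thm-main} shows that the components of a set defined in degree $d$ are defined in degree $c(n)\,d$. The constant depends neither on the number of defining polynomials nor on the real closed field.

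The proof studies two points $p,q$, in an extension field, that give the same sign to every polynomial of degree at most $c(n)\,d$. It has four steps.
\begin{enumerate}
\item We move $p$ inside its component until polynomials of degree $O_n(d)$ have the same \emph{leading terms} at $p$ and $q$.
\item We choose coordinates for the $d$-th Veronese embedding in which the local geometry involves boundedly many variables and has coefficients of degree $O_n(d)$.
\item It follows that the image looks the same from $p$ as from $q$, at the scale of their distance. Hence their secant is almost tangent to it at that scale.
\item If $p$ and $q$ lay in different components, moving $p$ towards $q$ repeatedly would produce $n+1$ almost orthogonal tangent vectors.
\end{enumerate}

\bigskip
\noindent\textbf{Assumptions:}
We use freely the Tarski--Seidenberg transfer principle, the elementary topology of semi-algebraic sets \cite{BCR,BPR06}, and the compactness theorem of first-order logic. ``Connected'' always means semi-algebraically connected.

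\bigskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec-problem} formulates the problem and the answer. Section \ref{sec-review} collects facts on valued fields. Step (2) is carried out in Section \ref{sec-embedding}, and the other steps in Section \ref{sec-geometry}. Section \ref{sec-analysis} discusses sharpness, the origin of the techniques, and what remains open.

\section{Problem Statement}\label{sec-problem}

Let $R$ be a real closed field and $x=(x_1,\dots,x_n)$.

\begin{definition}
A subset of $R^n$ is \textbf{defined in degree $d$} if it is a finite Boolean combination of sets $\{f>0\}$ with $f\in R[x]_{\le d}$. A \textbf{sign set} of a finite family $\mathcal P\subset R[x]$ is a maximal subset of $R^n$ on which every member of $\mathcal P$ has constant sign. A finite family $\mathcal Q$ \textbf{separates the components} of $\mathcal P$ if every sign set of $\mathcal Q$ lies in a single component of a sign set of $\mathcal P$.
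\end{definition}

\begin{problem}
For fixed $n$, find the order of growth of the least $D(n,d)$ such that all components of all subsets of $R^n$ defined in degree $d$ are defined in degree $D(n,d)$.
\end{problem}

\begin{theorem}[Components in Linear Degree]\label{thm-main}
For every $n\ge1$ there is an integer $c(n)$ with the following property. Let $R$ be a real closed field, $d\ge1$, and $\mathcal P\subset R[x]_{\le d}$ a finite family. Then some finite family $\mathcal Q\subset R[x]_{\le c(n)d}$ separates the components of $\mathcal P$. Its cardinality can be bounded in terms of $n$, $d$ and $\#\mathcal P$.

In particular, $D(n,d)\le c(n)\,d$.
\end{theorem}

From now on, a \textbf{constant} is a number that depends only on $n$. We put $N(m)=\binom{m+n}{n}=\dim R[x]_{\le m}$. For positive integers $t,m$ we have
\begin{equation}\label{eq-dim}
N(tm)\le t^nN(m),\qquad N(m)\ge m^n/n!.
\end{equation}
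A rational function has \textbf{degree at most $m$} if it is a quotient of two polynomials of degree at most $m$. Vectors carry the Euclidean norm and matrices the operator norm.

\section{A Quick Review on Valued Fields}\label{sec-review}

Let $\Delta$ be a divisible ordered abelian group. The \textbf{Hahn field} $\hahn{k}{\Delta}$ consists of the series $\sum_\delta a_\delta\varpi^\delta$ with $a_\delta\in k$ and well-ordered support. It is real closed (algebraically closed) when $k$ is. We write $\val a$ for the least exponent of $a$ and $\ac a$ for the corresponding coefficient. The valuation ring is $O$, its maximal ideal is $\mm$, and a bar denotes the residue map. We write $a\sim b$ if $a,b$ are nonzero and have the same leading term. If $k$ is real closed, then $O$ is convex and $\val\|w\|=\min_i\val w_i$.

We use the following four results.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Every real closed field embeds in some $\hahn{\RR}{\Gamma}$. Every real closed extension of $\hahn{\RR}{\Gamma}$ embeds over $\hahn{\RR}{\Gamma}$ in some $\hahn{\RR}{\Delta}$ with $\Delta\supseteq\Gamma$. This follows from the uniqueness of maximal immediate extensions in residue characteristic zero \cite{Kap}.
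\item\label{V2} A universal statement about a non-trivially valued algebraically closed field remains true in every valued field extension \cite{Rob}.
\item\label{V3} For henselian valued fields of residue characteristic zero, each formula in the three-sorted language with $\val$ and $\ac$ is equivalent to one without quantifiers over the valued field \cite[Theorem 4.1]{Pas}. So the formula depends on its valued field parameters $a$ only through $\val P(a)$ and $\ac P(a)$, for finitely many integer polynomials $P$ determined by the formula.
\item\label{V4} Let $\mathcal B\supseteq O$ be a domain that is finitely generated as an $O$-algebra. Then every irreducible component of $\operatorname{Spec}\mathcal B/\mm\mathcal B$ has the dimension of the generic fiber \cite[Tag 00QK]{Stacks}.
\end{enumerate}

\begin{lemma}\label{lem-cosets}
Let $\Gamma\subseteq\Delta$. Every finite-dimensional $\hahn{\RR}{\Gamma}$-subspace $W$ of $\hahn{\RR}{\Delta}$ has a basis whose valuations are distinct modulo $\Gamma$.
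\end{lemma}
\begin{proof}
Take $0\ne w\in W$. Keeping only the terms with exponent in $\val w+\Gamma$ is a linear map of rank one that does not kill $w$. Apply induction to its kernel in $W$.
\end{proof}

\begin{lemma}\label{lem-derivation}
Let $C$ be an algebraically closed valued field of residue characteristic zero, and let $O'$ be a valuation ring of $C(x)$ with $O'\cap C=O$. Suppose $u_1,\dots,u_n\in O'$ have residues that are algebraically independent over $O/\mm$. Then the derivations $\partial/\partial u_i$ of $C(x)$ preserve $O'$ and its maximal ideal.
\end{lemma}
\begin{proof}
On $C(u)$ we have the Gauss valuation, whose ring is preserved by the quotient rule. The extension $C(x)/C(u)$ is finite. It has no defect and the value group is divisible, so it is unramified at $O'$. Hence the henselization of $O'$ is a direct limit of \'etale algebras over the Gauss ring, and the derivations extend to it. Intersecting with $C(x)$ shows that they preserve $O'$. They are $C$-linear, so they also preserve the maximal ideal $\mm O'$.
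\end{proof}

\section{Bounding the Embedding Dimension}\label{sec-embedding}

A basis of $K[x]_{\le d}$ embeds affine space in $K^{N(d)}$, and the image can be arbitrarily close to a very singular variety. The main result of this section changes the basis on at most half of the space. Afterwards the equations of the image control all but a constant number of directions, with coefficients that are bounded and have degree $O_n(d)$.

\begin{theorem}[Bounded Embedding Dimension]\label{thm-chart}
There are constants $t,e,c$, and integers $\kappa=\kappa(n,d)$, with the following property. Let $K$ be a real closed field, $N=N(d)$, and let $h$ be a basis of $K[x]_{\le d}$, written as a column. Then there exist, over $K$:
\begin{enumerate}[label=(\alph*)]
\item an invertible matrix $A$ with $\|A\|\le1$ and $\rank(A-I)\le N/2$; we put $v=Ah$;
\item a column $Q$ of $N^t$ forms of degree $t$ in $N$ variables with $Q(v)=0$, and an $e\times N$ matrix $\Lambda$ of forms of degree $t-1$, with all coefficients at most $\kappa$ in absolute value;
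\item a polynomial $\beta\in K[x]_{\le cd}$ that is positive on $K^n$, and matrices $R_1,R_2$ with entries in $\beta^{-1}K[x]_{\le cd}$, such that
\begin{equation}\label{eq-inverse}
R_1\,dQ_v+R_2\,\Lambda(v)=I,
\end{equation}
and such that the entries of $R_1,R_2$ are at most $\kappa\|v\|^{1-t}$ in absolute value on $K^n$.
\end{enumerate}
\end{theorem}

For fixed $n$ and $d$ this is a first-order statement, so we work over $K=\RR$. We regard the entries of $h$ as forms of degree $d$ on $\CC^{n+1}$. Fix a constant $t\ge3$ with
\begin{equation}\label{eq-t}
32\,t^{n+1}(3/4)^{t-3}\le1,
\end{equation}
and put $\theta=2t^n$.

For a basis $v$, let $W_v\subseteq(\CC^N)^{\otimes t}$ be the span of the tensors $v(z)^{\otimes t}$, $z\in\CC^{n+1}$. It is defined over $\RR$, consists of symmetric tensors, and has dimension $N_t=N(td)\le\theta N/2$. Let $\Pi$ be the orthogonal projection onto $W_v$. Its \textbf{partial trace} $\rho_v$ is defined by
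\[
\tr(\rho_vH)=\tr\bigl(\Pi\,(H\otimes I\otimes\dots\otimes I)\bigr)\qquad\text{for all }N\times N\text{ matrices }H.
\]
It is a real positive semidefinite matrix of trace $N_t$.

\begin{lemma}[Balancing]\label{lem-balance}
There is a matrix $A$ as in Theorem \ref{thm-chart}(a) such that $\rho_{Ah}\le\theta I$.
\end{lemma}
\begin{proof}
For $g\in GL_N(\RR)$, let $\Phi_h(g)$ be the logarithm of the factor by which $g^{\otimes t}$ multiplies volumes in the real part of $W_h$. For symmetric $H$, the function $s\mapsto\Phi_h(e^{sH}g)$ is half the logarithm of a positive combination of exponentials. So it is convex. Its derivative at $0$ is $t\tr(\rho_{gh}H)$.

Consider first the basis $h^0=\bigl(\binom da^{1/2}z^a\bigr)_{|a|=d}$. In this basis $U(n+1)$ acts unitarily and irreducibly on $\CC^N$, so $\rho_{h^0}=(N_t/N)I$ by Schur's lemma. Convexity and polar decomposition give $\Phi_{h^0}(g)\ge(tN_t/N)\log|\det g|$. If $h=g_0h^0$, then $\Phi_h(g)=\Phi_{h^0}(gg_0)-\Phi_{h^0}(g_0)$. So $\Phi_h$ satisfies the same inequality up to a term independent of $g$.

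Consequently, on $\{\|g\|\le1\}$ the function $\Phi_h(g)-t\theta\log|\det g|$ tends to $+\infty$ as $\det g\to0$. It therefore has a minimizer $A$. By invariance under orthogonal matrices on the left, we may take $A$ symmetric and positive definite. Whenever $\|e^{sH}A\|\le1$ for small $s>0$, minimality gives
\[
\tr(\rho_{Ah}H)\ge\theta\tr H.
\]
Taking all $H\le0$ yields $\rho_{Ah}\le\theta I$. Taking for $H$ the orthogonal projection onto the image of $A-I$ yields $\theta\rank(A-I)\le N_t\le\theta N/2$.
\end{proof}

Fix this $v=Ah$ and its projection $\Pi$. Let $X$ be the set of unit vectors in the cone $v(\CC^{n+1})$, and put $Q(z)=(I-\Pi)z^{\otimes t}$ for $z\in\CC^N$.

\begin{lemma}[Uniform Injectivity]\label{lem-injective}
There are constants $e,c_1$ and an $e\times N$ matrix $\Lambda$ of real forms of degree $t-1$ such that the matrix $M(z)$ obtained by stacking $dQ_z$ and $\Lambda(z)$ satisfies
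\[
\|M(z)\|\le c_1\|z\|^{t-1}\quad(z\in\CC^N),\qquad
\|w\|\le c_1\|M(u)w\|\quad(u\in X,\ w\in\CC^N).
\]
\end{lemma}
\begin{proof}
\textit{At one point.} For $u\in X$ put $T_uw=\Pi(w\otimes u^{\otimes(t-1)})$. Then $\|T_u\|\le1$ and $\|T_u-T_{u'}\|\le t\|u-u'\|$. The squared Hilbert--Schmidt norm of $T_u$ is
\[
\tr\bigl(\Pi\,(I\otimes(uu^*)^{\otimes(t-1)})\bigr)\le u^*\rho_vu\le\theta.
\]
So at most $e_0=16t^2\theta$ singular values of $T_u$ exceed $1/(4t)$. Hence there is a map $P_u:\CC^N\to\CC^{e_0}$ of norm at most $1$ with $\|T_uw\|\le\|P_uw\|+\|w\|/(4t)$.

The derivative of $z^{\otimes t}$ at $u$ in the direction $w$ has norm at least $\|w\|$, and it equals $dQ_uw+tT_uw$. Put $\delta=1/(4t^2)$. For $u,u'\in X$ with $\|u-u'\|\le\delta$ we obtain
\begin{equation}\label{eq-local}
\tfrac12\|w\|\le\|dQ_uw\|+t\|P_{u'}w\|.
\end{equation}

\textit{Sparse families.} Call a finite family $(u_i)$ in $X$ sparse if $|\langle u_i,u_j\rangle|\le1/2$ for $i\ne j$. We claim that then
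\begin{equation}\label{eq-frame}
\sum_i|\langle z,u_i\rangle|^2\le2\theta\|z\|^2\qquad(z\in\CC^N).
\end{equation}
By induction on the size of the family and by \eqref{eq-t}, each $i$ satisfies $\sum_{j\ne i}|\langle u_i,u_j\rangle|^t\le2^{2-t}\cdot2\theta\le1$. So the Gram matrix of the vectors $u_i^{\otimes t}\in W_v$ has norm at most $2$, that is, $\sum_i(u_iu_i^*)^{\otimes t}\le2\Pi$. Taking partial traces proves the claim.

\textit{Colouring.} Let $(u_i)$ be a maximal $\delta$-separated subset of $X$. For $u\in X$ we have $T_{u_i}^*(u^{\otimes t})=\langle u,u_i\rangle^{t-1}u$. So if $|\langle u,u_i\rangle|>1/2$, then $u$ lies in the image of the unit ball under $2^{t-1}T_{u_i}^*$. By the Hilbert--Schmidt bound, this image lies within $\delta/4$ of a subspace of constant dimension. Therefore only a constant number of indices $j$ satisfy $|\langle u_j,u_i\rangle|>1/2$. Greedy colouring splits $(u_i)$ into a constant number of sparse families.

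\textit{Gluing.} For each colour $a$ put
\[
\Lambda_a(z)=\sum_{i\text{ of colour }a}\langle z,u_i\rangle^{t-1}P_{u_i}.
\]
By \eqref{eq-frame}, $\|\Lambda_a(z)\|\le2\theta\|z\|^{t-1}$. Given $u\in X$, choose $u_i$ within $\delta$ of $u$, and let $a$ be its colour. Then $|\langle u,u_i\rangle|^{t-1}\ge1/2$, while $|\langle u,u_j\rangle|\le3/4$ for the other $j$ of colour $a$. By \eqref{eq-frame} and \eqref{eq-t},
\[
\|P_{u_i}w\|\le2\|\Lambda_a(u)w\|+4\theta(3/4)^{t-3}\|w\|\le2\|\Lambda_a(u)w\|+\|w\|/(4t).
\]
With \eqref{eq-local} this gives $\frac14\|w\|\le\|dQ_uw\|+2t\|\Lambda_a(u)w\|$. Write $\Lambda_a=\Lambda_a'+\sqrt{-1}\,\Lambda_a''$ with real coefficients, and let $\Lambda$ be the stack of all $\Lambda_a'$ and $\Lambda_a''$. Since $\|dQ_z\|\le t\|z\|^{t-1}$, both bounds follow.
\end{proof}

To invert $M$ we use the $L^2$ existence theorem \cite[Chapter VIII, Theorem 6.1]{Dem}, in the following form. Let $\mathcal E$ be a Hermitian holomorphic vector bundle on a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega$. Suppose that the curvature of $\mathcal E$ is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano. Then every $\bar\partial$-closed $\mathcal E$-valued $(n,1)$-form $g$ equals $\bar\partial f$ for some $f$ with $\|f\|_{L^2}\le\|g\|_{L^2}$.

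\begin{proof}[Proof of Theorem \ref{thm-chart}]
Parts (a) and (b) follow from the two lemmas. For (c), give $L=\mathcal O_{\mathbb P^n}(d)$ the metric $|s|/\|v\|$. Its curvature $\omega$ is the pull-back of the Fubini--Study form under the embedding $[v]$. Let $N'$ be the number of rows of $M$. The transpose of $M(v)$ is a surjection
\[
M^{\mathsf T}:\mathcal O^{N'}\longrightarrow(L^{t-1})^{\oplus N}.
\]
Let $\mathcal S$ be its kernel and $G=\overline M(M^{\mathsf T}\overline M)^{-1}$ its smooth right inverse. Then $P=I-GM^{\mathsf T}$ is the orthogonal projection onto $\mathcal S$.

Near any point of $\mathbb P^n$, choose a holomorphic lift $z$ of $[v]$ with $\|z\|=1$ and $dz\perp z$ at that point. There $\|dz(\xi)\|$ is the $\omega$-length of the tangent vector $\xi$, up to a universal factor. By Lemma \ref{lem-injective} and Cauchy's estimate, $M$, $dM(\xi)$ and $(M^{\mathsf T}\overline M)^{-1}$ are bounded by constants for unit $\xi$. Hence so are $G$, $\bar\partial G(\xi)$ and $dP(\xi)$.

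The curvature of $\mathcal S$ is $P\,dP\wedge dP$. In an $\omega$-orthonormal frame it has $n^2$ coefficients, each bounded in operator norm by a constant. So there is a constant $\ell\ge n+1$ for which $\mathcal S\otimes L^\ell$ satisfies the hypothesis of the existence theorem. The rank of $\mathcal S$ does not enter.

Let $s$ be a holomorphic $n$-form with values in $L^{\ell+t-1}$, and let $\mathbf e_k$ be a standard basis vector of $\CC^N$. The form $\bar\partial(Gs\mathbf e_k)$ takes values in $\mathcal S\otimes L^\ell$. Subtract from $Gs\mathbf e_k$ a solution of the corresponding $\bar\partial$-equation. The result is a column $a$ of holomorphic $L^\ell$-valued $n$-forms with
\[
M^{\mathsf T}a=s\mathbf e_k,\qquad\|a\|_{L^2}\le c_2\|s\|_{L^2},
\]
where $c_2$ is a constant. We identify $s$ and the entries of $a$ with homogeneous polynomials of degrees $(\ell+t-1)d-n-1$ and $\ell d-n-1$.

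All metrics are invariant under complex conjugation. So the space of all $s$ has a real orthonormal basis $(s_j)$, and for real $s$ we may take $a$ real. We obtain real polynomial matrices $B_j$ with $B_jM(v)=s_jI$. For every entry $b$ of $B_j$ and every $k$, the product $bv_k^{t-1}$ has $L^2$ norm at most $c_2$. Expanding it in the orthonormal basis gives, pointwise,
\[
|b|\,|v_k|^{t-1}\le c_2\Bigl(\sum_i|s_i|^2\Bigr)^{1/2}.
\]
Put $\beta=\sum_js_j^2$ and $(R_1\ R_2)=\beta^{-1}\sum_js_jB_j$, and dehomogenize. Then \eqref{eq-inverse} holds. At real points $\beta=\sum_j|s_j|^2>0$, so the last inequality gives the required bound.
\end{proof}

\section{The Geometry of Connected Components}\label{sec-geometry}

\subsection{Secants and Tangents}\label{subsec-secants}

In this subsection and the next, $k\supseteq\RR$ is a real closed field, $\Delta\ne0$, and
\[
K=\hahn{\RR}{\Delta}\ \subseteq\ F=\hahn{k}{\Delta}\ \subseteq\ C=F(\sqrt{-1}).
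\]
The symbols $O$ and $\mm$ refer to $C$.

\begin{definition}
Let $q\in F^n$. A basis $h$ of $K[x]_{\le m}$ is \textbf{adapted} to $q$ if the $h_i(q)$ lie in $O$ and their residues are linearly independent over $\RR$. The point $q$ is \textbf{generic} if adapted bases exist for all $m$. A point $p\in F^n$ is \textbf{$m$-close} to $q$ if $g(p)\sim g(q)$ for all nonzero $g\in K[x]_{\le m}$.
\end{definition}

For an adapted basis and $c_i\in K$ we have $\val\sum c_ih_i(q)=\min\val c_i$. So $p$ is $m$-close to $q$ if and only if all entries of $h(p)-h(q)$ lie in $\mm$.

Fix a generic point $q$ and an integer $d\ge1$. Apply Theorem \ref{thm-chart} to an adapted basis of $K[x]_{\le d}$, and keep its notation. The residue of $A$ is a real matrix of rank at least $N/2$. Hence $v(q)\in O^N$, and
\begin{equation}\label{eq-span}
\text{the residues of the }v_i(q)\text{ span an }\RR\text{-space of dimension at least }N/2.
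\end{equation}
For $p\ne q$ that is $d$-close to $q$, define the \textbf{scale} of $p$ to be
\[
r=\varpi^{\val\|v(p)-v(q)\|}\in K\cap\mm.
\]

\begin{lemma}[Translation Invariance]\label{lem-translation}
For all positive integer constants $\mu,b$ there is a constant $\gamma\ge1$ with the following property. Let $p\ne q$ be $\gamma d$-close to $q$, with scale $r$. Let $\varphi\in K(x)^b$ have entries of degree at most $\mu d$. Put
\[
y=\Bigl(\frac{v-v(q)}r,\ \varphi\Bigr)\in C(x)^{N+b},\qquad
\sigma=\Bigl(\frac{v(p)-v(q)}r,\ 0\Bigr)\in O^{N+b}.
\]
Then for every set $J$ of $n+1$ indices there is a nonzero polynomial $P$ in $n+1$ variables over $O/\mm$ such that:
\begin{enumerate}
\item the derivative of $P$ in the direction $\bar\sigma_J$ is zero;
\item $P(\bar y_J)=0$ for every valuation ring $O'$ of $C(x)$ that contains all entries of $y$ and satisfies $O'\cap C=O$.
\end{enumerate}
\end{lemma}
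\begin{proof}
Choose a constant $j\ge t$ so large that $H=((2j+1)(1+b\mu))^n$ satisfies
\[
2H<\binom{j+n+1}{n+1}.
\]
Let $\mathcal I$ be the module of polynomials $G(Z)$ in $N+b$ variables, of degree at most $2j+1$ and with coefficients in $O\cap K$, such that $G(v,r\varphi)=0$. It contains the entries of $Q$. It is saturated in the finite free module of all polynomials of degree at most $2j+1$, so it is a direct summand. Clearing the denominators of $\varphi$ and using \eqref{eq-dim}, we see that its corank is at most $HN$.

For $o\in\{p,q\}$ put $a_o=(v(o),0)$ and
\[
Y_o=\bigl\{\bar w_J:\ w\in O^{N+b},\ G(a_o+rw)\in r^{j+1}O\text{ for all }G\in\mathcal I\bigr\}.
\]
Since $a_p=a_q+r\sigma$, we have $Y_q=Y_p+\bar\sigma_J$.

\smallskip
\textit{Step 1: $Y_q$ lies in a hypersurface.}
Let $\bar{\mathcal I}$ be the reduction of $\mathcal I$. It is a space of real polynomials, of codimension at most $HN$ in $\RR[Z]_{\le2j+1}$. For a point $z$, let $\ell(z)$ be the codimension of the span of $\bar{\mathcal I}$ in the space of $j$-jets at $z$. Let $\Sigma$ be the Zariski closure of $\bar a_q$ over $\RR$. Ranks can only drop under specialization, so $\ell(\bar a_q)\le\ell(z)$ for $z\in\Sigma(\CC)$.

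By \eqref{eq-span}, $\Sigma(\CC)$ contains at least $N/2$ affinely independent points $z_i$. Choose affine functions $\lambda_i$ equal to $1$ at $z_i$ and to $0$ at the other points. The products $\lambda_i^{j+1}g$ with $\deg g\le j$ show that $\CC[Z]_{\le2j+1}$ maps onto the direct sum of the jet spaces at the $z_i$. Hence $\sum_i\ell(z_i)\le HN$, and so $\ell(\bar a_q)\le2H$.

Let $\mathfrak a\subset O[Z]$ be the ideal generated by the entries of $Z-a_q$. By Nakayama's lemma, the finite $O$-module $O[Z]/(\mathfrak a^{j+1}+O\mathcal I)$ is generated by $2H$ elements. There are more than $2H$ monomials of degree at most $j$ in $(Z-a_q)_J$. So there is a polynomial $P_0$ over $O$, of degree at most $j$ and with a unit coefficient, such that
\[
P_0\bigl((Z-a_q)_J\bigr)\in\mathfrak a^{j+1}+O\mathcal I.
\]
Thus $P_0(rw_J)\in r^{j+1}O$ for every $w$ in the definition of $Y_q$. As a polynomial in $w_J$, the left side has a coefficient of valuation at most $j\val r$. Divide by a coefficient of least valuation and reduce. The result is a nonzero polynomial vanishing on $Y_q$.

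\smallskip
\textit{Step 2: $Y_p=Y_q$.}
Write $Q(v+w)=dQ_vw+Q'(v,w)$, where $Q'$ has order at least two in $w$. For a column $\zeta$ of $e$ variables, define
\[
\Psi_0=0,\qquad\Psi_{i+1}(\zeta)=R_2\zeta-R_1Q'\bigl(v,\Psi_i(\zeta)\bigr).
\]
For $G\in\mathcal I$ and $b$ further variables $\eta$, put $G^\sharp(\zeta,\eta)=G(v+\Psi_j(\zeta),\eta)$. The entries of $\Psi_j$ and all the $G^\sharp$ are polynomials of constant degree in $e+b$ variables. Their coefficients lie in $\beta^{-c'}K[x]_{\le c''d}$ for constants $c',c''$. A subscript $o$ will denote evaluation of these coefficients at $o\in\{p,q\}$.

The norm $\|v(o)\|$ is a unit. By Theorem \ref{thm-chart}(c), transferred to $F$, the matrices $R_1(o),R_2(o)$ have entries in $O$. So $\Psi_{j,o}$ has coefficients in $O$, and it has no constant term. Suppose that $w\in rO^N$ and $Q(v(o)+w)\equiv0$ modulo $r^{j+1}$. Put $\zeta=\Lambda(v(o))w\in rO^e$. By \eqref{eq-inverse},
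\[
w\equiv R_2(o)\zeta-R_1(o)Q'(v(o),w)\pmod{r^{j+1}}.
\]
Induction gives $w\equiv\Psi_{i,o}(\zeta)$ modulo $r^{i+1}$ for $0\le i\le j$. Consequently $Y_o$ is the set of residues of the vectors $r^{-1}(\Psi_{j,o}(\zeta),\eta)_J$, where
\[
(\zeta,\eta)\in rO^{e+b}\quad\text{and}\quad G^\sharp_o(\zeta,\eta)\in r^{j+1}O\ \text{ for all }G\in\mathcal I.
\]

The $G^\sharp_o$ generate a finitely generated submodule of a free $O$-module of constant rank. Since $O$ is a valuation ring, a constant number of them generate this submodule. Choose such $G$ for $o=p$ and for $o=q$, and keep both lists. Now $Y_p$ and $Y_q$ are defined by one formula of constant length. Its parameters are $r\in K$ and the values, at $p$ or at $q$, of one list of elements of $\beta^{-c'}K[x]_{\le c''d}$.

There are finitely many formulas of that length. By \ref{V3}, $Y_o$ depends only on the leading terms at $o$ of finitely many elements of $K[x,1/\beta]$ of degree at most $\gamma d$, where $\gamma$ is a constant. These leading terms agree at $p$ and $q$. So $Y_p=Y_q$.

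\smallskip
\textit{Step 3: Conclusion.}
We have shown that $Y_q=Y_q+\bar\sigma_J$. In characteristic zero, the Zariski closure of $Y_q$ is then invariant under all scalar multiples of $\bar\sigma_J$. It is a proper subset by Step 1. So some nonzero $P$ satisfying (1) vanishes on $Y_q$.

Lift $P$ to a polynomial $\tilde P$ over $O$. Every $w$ in the definition of $Y_q$ satisfies $\tilde P(w_J)\in\mm$. This is a universal statement, because $\mathcal I$ is finitely generated. By \ref{V2} it holds in $(C(x),O')$. There it applies to $w=y$, since $a_q+ry=(v,r\varphi)$. This proves (2).
\end{proof}

The next lemma turns this invariance into a tangent vector. It holds at every point within the scale $r$ at which the given polynomials are bounded.

\begin{lemma}[Secants Are Tangent]\label{lem-tangent}
For every positive integer constant $\mu$ there is an integer constant $\gamma(\mu)\ge\mu$ with the following property. Let $p\ne q$ be $\gamma(\mu)d$-close to $q$, with scale $r$. Let $h$ be an adapted basis of $K[x]_{\le\mu d}$. Let $z\in F^n$ satisfy $v(z)-v(q)\in rO^N$ and $h_i(z)\in O$ for all $i$. Then there is $\xi\in F^n$ with
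\[
\|dv_z\xi-(v(p)-v(q))\|\in r\mm,\qquad\|dh_z\xi\|\in\mm.
\]
\end{lemma}
\begin{proof}
List the entries of $(v-v(q))/r$ and of $h$. To each member $f$ of the list assign a target $\sigma(f)\in O\cap F$. It is the corresponding entry of $(v(p)-v(q))/r$ in the first case, and $0$ in the second.

Choose members $f_1,\dots,f_n$ whose Jacobian determinant at $z$ has least valuation. It is nonzero because $v$ is an immersion. Define $\xi$ by $(df_i)_z\xi=\sigma(f_i)$. Let $f_0$ be any other member. By Cramer's rule $df_0=\sum_{i=1}^n a_i\,df_i$, where the $a_i\in K(x)$ have degree at most $n\mu d$, are defined at $z$, and satisfy $a_i(z)\in O$. We must show that
\[
g=\sigma(f_0)-\sum_{i=1}^na_i\sigma(f_i)
\]
satisfies $g(z)\in\mm$.

Let $\varphi$ consist of $a_1,\dots,a_n$ and those of $f_0,\dots,f_n$ that are entries of $h$, padded with zeros to length $2n+1$. We apply Lemma \ref{lem-translation} to $\varphi$; this determines $\gamma(\mu)$. The tuple $y$ of that lemma includes $f_0,\dots,f_n$, and the corresponding entries of $\sigma$ are their targets.

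The ring $\mathcal B=O[y]$ has fraction field $C(x)$, and evaluation at $z$ maps it to $O$. Let $\mathfrak p$ be the preimage of $\mm$, and let $\mathfrak q\subseteq\mathfrak p$ be a minimal prime over $\mm\mathcal B$. Let $O'$ be a valuation ring of $C(x)$ dominating $\mathcal B_{\mathfrak q}$. By \ref{V4} there is a set $J_0$ of $n$ indices such that the residues $\bar y_i$, $i\in J_0$, are algebraically independent. Put
\[
D=\sum_{i\in J_0}\sigma_i\,\partial/\partial y_i.
\]
By Lemma \ref{lem-derivation}, $D$ induces a derivation $\bar D$ of the residue field of $O'$.

We claim that $\bar D\bar y_l=\bar\sigma_l$ for every index $l$. This is clear for $l\in J_0$. Otherwise take the polynomial $P$ of Lemma \ref{lem-translation} for $J=J_0\cup\{l\}$. Property (1) passes to the factors of $P$, so we may assume that $P$ is irreducible and $P(\bar y_J)=0$. Then $\partial_lP(\bar y_J)\ne0$, because the $\bar y_i$ with $i\in J_0$ are algebraically independent. The claim follows by subtracting the identities
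\[
\sum_{i\in J}\partial_iP(\bar y_J)\,\bar D\bar y_i=0,\qquad
\sum_{i\in J}\partial_iP(\bar y_J)\,\bar\sigma_i=0.
\]
Finally, reducing $Df_0=\sum a_iDf_i$ shows that $g$ lies in the maximal ideal of $O'$. Hence $g\in\mathfrak q\subseteq\mathfrak p$.
\end{proof}

\subsection{Connecting Close Points}

\begin{theorem}\label{thm-close}
There is a constant $\mu_0$ with the following property. Let $q\in F^n$ be generic, and let $S\subseteq F^n$ be an open semi-algebraic set containing all points that are $d$-close to $q$. Then every point that is $\mu_0d$-close to $q$ lies in the component of $S$ containing $q$.
\end{theorem}
\begin{proof}
Put $\mu_{n+1}=1$ and $\mu_l=\gamma(\mu_{l+1})$ for $l=n,\dots,0$. Suppose that $p_0$ is $\mu_0d$-close to $q$ and lies in a component $\mathcal C$ that does not contain $q$. We construct $p_1,\dots,p_n\in\mathcal C$, with $p_l$ being $\mu_ld$-close to $q$, such that
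\[
r_l=\|v(p_l)-v(q)\|,\qquad s_l=(v(p_l)-v(q))/r_l
\]
satisfy $r_0\ge r_1\ge\dots\ge r_n$ and $\langle s_i,s_l\rangle\in\mm$ for $i\ne l$.

Suppose that $p_0,\dots,p_l$ are given, with $l<n$. Let $h$ be an adapted basis of $K[x]_{\le\mu_{l+1}d}$, and let
\[
B=\{z\in F^n:\ \|v(z)-v(q)\|\le r_l,\ \|h(z)-h(q)\|\le1\}.
\]
This set is closed and bounded, since the coordinates $x_i$ are linear combinations of the entries of $v$. For $i\le l$ and $z\in B$, Lemma \ref{lem-tangent} applied to $p_i$ shows that the distance from $(s_i,0)$ to the subspace $\{(dv_z\xi,\ r_i\,dh_z\xi):\xi\in F^n\}$ lies in $\mm$. This distance is a continuous semi-algebraic function of $z$, so it attains its maximum on $B$. Choose a positive $\eta\in F\cap\mm$ such that these $l+1$ maxima are at most $\eta^2$.

Consider the function
\[
f(z)=\|v(z)-v(q)\|+\frac{r_l}{\eta}\,\|h(z)-h(p_l)\|.
\]
The closed set $\{f\le r_l\}$ contains $p_l$, and all its points are $\mu_{l+1}d$-close to $q$. So it lies in $B\cap S$, and its intersection with $\mathcal C$ is closed and bounded. Let $p_{l+1}$ minimize $f$ on this intersection. Then $0<r_{l+1}\le r_l$.

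Since $\mathcal C$ is open, $p_{l+1}$ is a local minimum of $f$ on $F^n$. Taking one-sided derivatives at $z=p_{l+1}$ gives
\[
|\langle s_{l+1},dv_z\xi\rangle|\le\frac{r_l}{\eta}\,\|dh_z\xi\|\qquad(\xi\in F^n).
\]
For $i\le l$ there is $\xi$ with $\|dv_z\xi-s_i\|\le\eta^2$ and $r_l\|dh_z\xi\|\le r_i\|dh_z\xi\|\le\eta^2$. Hence $|\langle s_{l+1},s_i\rangle|\le\eta+\eta^2$, which completes the construction.

By Lemma \ref{lem-tangent} with $\mu=1$ and $z=q$, each of $s_0,\dots,s_n$ is congruent modulo $\mm$ to a vector of the $n$-dimensional space $dv_q(F^n)$. The Gram matrix of these $n+1$ vectors is congruent to the identity, so they are linearly independent. This is a contradiction.
\end{proof}

\subsection{From Signs to Leading Terms}

Two points with coordinates in a real closed extension of $R$ \textbf{agree in degree $m$} if every polynomial in $R[x]_{\le m}$ has the same sign at both. This is weaker than having the same leading terms. For example, $\varpi$ and $\varpi^2$ agree in every degree over $\RR$. The next theorem removes the difference by moving one of the points.

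Its proof uses three standard counting results.
\begin{itemize}
\item A finite set $A$ that affinely spans $\QQ^\rho$ satisfies $\#(A+A)\ge(\rho+1)\#A-\binom{\rho+1}2$ (Freiman's lemma \cite[Lemma 5.13]{TV}). The right side is at least $(\rho+1)\#A/2$.
\item An $l$-dimensional irreducible component of the zero set of polynomials of degree at most $D$ in $n$ variables has degree at most $D^{n-l}$ (B\'ezout's inequality).
\item On an irreducible affine variety $Z$ of dimension $l$, the polynomials of degree at most $D$ span a space of dimension at most $\deg Z\cdot\binom{D+l}{l}$ \cite{Cha}.
\end{itemize}

\begin{theorem}\label{thm-signs}
There is a constant $c_0\ge1$ with the following property. Let $R=\hahn{\RR}{\Gamma}\subseteq E=\hahn{\RR}{\Delta}$ and $m\ge1$. Let $S\subseteq E^n$ be defined by finitely many simultaneous strict inequalities from $R[x]_{\le m}$. Suppose that $p,q\in S$ agree in degree $c_0m$, and that no nonzero polynomial over $R$ vanishes at $q$. Then the component of $S$ containing $p$ has a point $p'$ with $g(p')\sim g(q)$ for all nonzero $g\in R[x]_{\le m}$.
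\end{theorem}
\begin{proof}
For nonzero $g,g'\in R[x]_{\le c_0m}$, the relations $g\sim g'$ and $\val g<\val g'$ hold at $p$ exactly when they hold at $q$. Indeed, they are determined by the signs of rational linear combinations of $g$ and $g'$.

In this proof $N=N(m)$. By Lemma \ref{lem-cosets}, choose a basis $h_1,\dots,h_N$ of $R[x]_{\le m}$ whose values at $q$ are positive and have distinct valuations modulo $\Gamma$. For $a\in\ZZ^N$ write $h^a=\prod h_i^{a_i}$.

\smallskip
\textit{Step 1: Monomial coordinates.}
For $s\ge4$, let $L_s\subseteq\QQ^N$ be spanned by the $a\in\ZZ^N$ with $\sum|a_i|\le s$ and $\val h^a(q)\in\Gamma$. Let $\rho=\dim\QQ^N/L_s$, and let $\alpha_1,\dots,\alpha_N$ be the classes of the standard basis vectors. They are distinct, so $\rho\ge1$. One of them is $0$, because $1$ is a linear combination of the $h_i$. Distinct sums $\alpha_i+\alpha_j$ correspond to products $h_ih_j$ with distinct valuations modulo $\Gamma$ at $q$. Such products are linearly independent, so there are at most $N(2m)\le2^nN$ sums. Freiman's lemma gives $\rho<2^{n+1}$.

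In Step 3 we specify an integer $B$ depending only on $n$ and $s$. Put $s'=s+3\cdot2^{n+1}B$. Starting from $s=4$, replace $s$ by $s'$ until $L_s=L_{s'}$. This takes fewer than $2^{n+1}$ replacements, so $s'$ is at most a constant $c_0$.

Choose a basis $(a^{(l)})_l$ of $L_s$ among its generators. After multiplying the $h_i$ by positive elements of $R$, we may assume that $h^{a^{(l)}}(q)\sim1$ for all $l$. Then $h^{a^{(l)}}(p)\sim1$ as well. Renumber so that $\alpha_1,\dots,\alpha_\rho$ is a basis whose determinant has largest absolute value. Let $\lambda(a)\in\QQ^\rho$ be the coordinate vector of the class of $a$ in this basis. By Cramer's rule, every $\alpha_i$ has coordinates in $[-1,1]$.

\smallskip
\textit{Step 2: A generic tube.}
Let $\varepsilon>0$ be a small real number. Let $(\psi_i)$ be the list of functions $1$, $1/\nu$, $x_1/\nu,\dots,x_n/\nu$, where $\nu=1+\sum x_i^2$. For rational numbers $\varepsilon_l,\vartheta_{ji}\in(0,\varepsilon)$, put
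\begin{gather*}
T=\{z\in E^n:\ h_i(z)>0\text{ for all }i,\ |h^{a^{(l)}}(z)-1|\le\varepsilon_l\text{ for all }l\},\\
u_j=h_j\Bigl(1+\sum_i\vartheta_{ji}\psi_i\Bigr)\qquad(1\le j\le\rho).
\end{gather*}
Then $p\in T$. For each fixed $a$ we have
\begin{equation}\label{eq-monomial}
h^a=u^{\lambda(a)}(1+o(1))\quad\text{on }T,
\end{equation}
where $o(1)$ is bounded by a real number that tends to $0$ with $\varepsilon$.

Let $U$ be the variety over $R(\sqrt{-1})$ on which $\nu$ and all $h_i$ are nonzero. A \emph{face} is a subvariety $Y\subseteq U$ defined by some, possibly none, of the equations $h^{a^{(l)}}=1\pm\varepsilon_l$. For generic $\varepsilon_l$, the equations of each nonempty face have independent differentials along it.

At each point of $U$, the differential $du$ is a surjective affine function of $\vartheta$. If $\dim Y\ge\rho$, the non-surjective linear maps from a tangent space of $Y$ to a space of dimension $\rho$ have codimension $\dim Y-\rho+1$. So for generic $\vartheta$, and for every face $Y$, the locus where $u|_Y$ is not a submersion has dimension less than $\rho$. Fix such rational parameters.

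Each of these loci is cut out in $U$ by the equations of $Y$ and by Jacobian minors of size at most $n$. After clearing denominators they have degree at most $c_3sm$, for a constant $c_3$. Let $\mathcal Z$ be the finite set of closures of their irreducible components.

\smallskip
\textit{Step 3: Equations for the critical loci.}
Consider the $NB^\rho$ polynomials
\[
h_i\,h_1^{3b_1}\cdots h_\rho^{3b_\rho}\qquad(1\le i\le N,\ 0\le b_j<B),
\]
of degree at most $3\rho Bm$. By Step 1 their exponents have distinct classes modulo $L_s=L_{s'}$. Any two exponents differ by a vector of $\ell^1$-norm at most $s'$. So the valuations of these polynomials at $q$ are distinct modulo $\Gamma$.

On a variety $Z\in\mathcal Z$ of dimension $l<\rho$, they span a space of dimension at most
\[
(c_3sm)^{n-l}(3\rho Bm+1)^l\le(c_3s)^n(3\rho B+1)^{\rho-1}m^n.
\]
Choose $B$ so that $(c_3s)^n(3\rho B+1)^{\rho-1}<B^\rho/n!$ for all $1\le\rho<2^{n+1}$. By \eqref{eq-dim}, the polynomials are then linearly dependent on $Z$. Taking the real or imaginary part of a dependence gives a nontrivial $R$-linear combination $P_Z$ that vanishes on all points of $Z$ in $E^n$.

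\smallskip
\textit{Step 4: Moving the point.}
Consider the polynomials $P_Z$ together with the polynomials defining $S$, the latter expanded in the basis $h$. Each is a sum of terms $ch^a$, $c\in R$, with distinct valuations at $q$. Let $c^*h^{a^*}$ be its term of least valuation at $q$. The same term has strictly least valuation at $p$.

Let the integer $H$ bound the number of terms. Let $\Omega\subseteq E_{>0}^\rho$ be defined by the inequalities
\[
|c^*|\,y^{\lambda(a^*)}>4H\,|c|\,y^{\lambda(a)},
\]
one for each other term of each of these polynomials. Over $\RR$, any set of this form is convex in logarithmic coordinates. So $\Omega$ is connected, by transfer.

Only finitely many exponents can occur, independently of $\varepsilon$. Take $\varepsilon$ so small that their factors $1+o(1)$ in \eqref{eq-monomial} lie in $[1/2,2]$. Then $\Omega$ contains both $u(p)$ and $y_q=(h_1(q),\dots,h_\rho(q))$. On $T'=T\cap u^{-1}(\Omega)$, each of our polynomials has the sign of its coefficient $c^*$. Hence $T'\subseteq S$, and $T'$ meets no $Z\in\mathcal Z$.

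The map $u:T'\to\Omega$ is open. Indeed, near any point $T'$ contains the real points of the face given by the active constraints, and $u$ is a submersion on that face. The map is also semi-algebraically proper: over a closed bounded subset of $\Omega$, the $h_i$ are bounded and bounded away from zero by \eqref{eq-monomial}, and the $x_i$ are linear combinations of them. So the component of $T'$ containing $p$ maps onto $\Omega$. It therefore has a point $p_\varepsilon$ with $u(p_\varepsilon)=y_q$. Since $h^a(q)\sim y_q^{\lambda(a)}$, we get $h_i(p_\varepsilon)/h_i(q)=1+o(1)$ for all $i$.

Finally, consider the set of $\eta\in E_{>0}$ for which the component of $S$ containing $p$ has a point $p'$ with $\max_i|h_i(p')/h_i(q)-1|<\eta$. It is semi-algebraic and contains every positive real number. As $E$ is non-archimedean, it contains an infinitesimal. The corresponding $p'$ satisfies $h_i(p')\sim h_i(q)$ for all $i$. Because the valuations of the $h_i(q)$ are distinct modulo $\Gamma$, the same holds for every nonzero $R$-linear combination.
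\end{proof}

\subsection{The Degree Bound}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $c(n)=2c_0\mu_0$ and $D=c(n)d$. Suppose that no finite family in $R[x]_{\le D}$ separates the components of $\mathcal P$. By compactness, some real closed extension $E$ of $R$ has points $p,q\in E^n$ that agree in degree $D$ and lie in different components of a sign set
\[
S_0=\{f_i=0\text{ for all }i,\ g_j>0\text{ for all }j\}
\]
of $\mathcal P$. We identify semi-algebraic sets and their components with their extensions to larger real closed fields.

\smallskip
\textit{Making the set open.}
Adjoin positive infinitesimals $\delta$ and then $\varepsilon$, forming the fields of algebraic Puiseux series $R_1=R\langle\delta\rangle\langle\varepsilon\rangle\subseteq E_1=E\langle\delta\rangle\langle\varepsilon\rangle$. The set
\[
S=\Bigl\{\sum f_i^2<\varepsilon,\ g_j>\delta\text{ for all }j,\ \delta\|x\|^2<1\Bigr\}
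\]
is defined over $R_1$ in degree $2d$, and it contains $p$ and $q$. They lie in different components of $S$. Otherwise the limit as $\varepsilon\to0$ of a connecting path would be a connected subset of $S_0$ containing both \cite[Section 12.5]{BPR06}.

A polynomial in $R_1[x]_{\le D}$ is an iterated Puiseux series with coefficients in $R[x]_{\le D}$. Its sign at a point of $E^n$ is that of the first coefficient not vanishing there. So $p$ and $q$ agree in degree $D$ over $R_1$.

Next adjoin successive infinitesimals $\tau_1,\dots,\tau_n$ to $E_1$, and replace $p,q$ by $p+\tau,q+\tau$. The points stay in their components, since $S$ is open. By Taylor's formula they still agree in degree $D$ over $R_1$. Now no nonzero polynomial over $R_1$ vanishes at $q$.

\smallskip
\textit{Passing to Hahn fields.}
Let $\mathcal C,\mathcal C'$ be the components of $p,q$. For each $l$, the following first-order statement holds in $R_1$: for any $l$ polynomials of degree at most $D$ and any nonzero $g$ of degree at most $l$, there are points of $\mathcal C$ and of $\mathcal C'\cap\{g\ne0\}$ at which the $l$ polynomials have the same signs.

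By \ref{V1}, embed $R_1$ in $R_2=\hahn{\RR}{\Gamma}$. These statements hold in $R_2$ too. By compactness and \ref{V1}, there are $p\in\mathcal C$ and $q\in\mathcal C'$, with coordinates in some $\hahn{\RR}{\Delta}\supseteq R_2$, that agree in degree $D$ over $R_2$ and such that no nonzero polynomial over $R_2$ vanishes at $q$. Apply Theorem \ref{thm-signs} with $m=2\mu_0d$. It gives $p'\in\mathcal C$ with $g(p')\sim g(q)$ for all nonzero $g\in R_2[x]_{\le m}$.

\smallskip
\textit{Making the point generic.}
Order the $\QQ$-vector space $\Delta/\Gamma$ in any way, and let $k=\hahn{\RR}{\Delta/\Gamma}$. For $\delta\in\Delta$, let $\chi(\delta)\in k$ be the monomial with exponent $\delta+\Gamma$. With $K\subseteq F$ as in Section \ref{subsec-secants}, define
\[
\iota:\hahn{\RR}{\Delta}\longrightarrow F,\qquad
\sum a_\delta\varpi^\delta\longmapsto\sum a_\delta\chi(\delta)\varpi^\delta.
\]
This is an embedding of real closed fields that fixes $R_2$ and preserves $\sim$. In particular $\iota p'\in\mathcal C$ and $\iota q\in\mathcal C'$.

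For any $l$, Lemma \ref{lem-cosets} gives a basis $(b_i)$ of $R_2[x]_{\le l}$ for which the $\delta_i=\val b_i(q)$ are distinct modulo $\Gamma$. The polynomials $\varpi^{-\delta_i}b_i$ form a basis of $K[x]_{\le l}$. Their residues at $\iota q$ are nonzero real multiples of the distinct monomials $\chi(\delta_i)$, so this basis is adapted to $\iota q$. Thus $\iota q$ is generic. Taking $l=m$ shows that $\iota p'$ is $m$-close to $\iota q$.

The set $S$ is open and contains all points that are $2d$-close to $\iota q$. Theorem \ref{thm-close}, with $2d$ in place of $d$, gives $\mathcal C=\mathcal C'$. This contradiction proves that $\mathcal Q$ exists.

\smallskip
\textit{The number of polynomials.}
Fix $n$, $d$ and $\#\mathcal P$. By cylindrical decomposition with the coefficients of $\mathcal P$ as parameters, the assertion ``some $l$ polynomials of degree at most $D$ separate the components of $\mathcal P$'' is a first-order formula in those coefficients. Every $\mathcal P$, over every real closed field, satisfies it for some $l$. By compactness a single $l$ suffices.

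Finally, each component of a set described by $\mathcal P$ is a union of components of sign sets of $\mathcal P$, and hence a union of sign sets of $\mathcal Q$.
\end{proof}

\section{Analysis}\label{sec-analysis}

\subsection{Sharpness and a Consequence}

\begin{corollary}
For $n\ge2$ we have $d\le D(n,d)\le c(n)\,d$.
\end{corollary}
\begin{proof}
The set $\{x_2>x_1^d\}$ is a component of $\{x_2\ne x_1^d\}$. Any description of it involves a nonzero polynomial vanishing on its boundary. That polynomial is divisible by $x_2-x_1^d$.
\end{proof}

The theorem also bounds the degree needed to name one branch of the solutions of a parametric system.

\begin{corollary}
Let $B\subseteq R^k$ and $Z\subseteq B\times R^l$ be defined in degree $d$, and suppose that the projection $Z\to B$ is a local homeomorphism. Then the image of every continuous semi-algebraic section over a component of $B$ is defined in degree $c(k+l)\,d$.
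\end{corollary}
\begin{proof}
The image is connected, and it is open and closed in $Z$. So it is a component of $Z$.
\end{proof}

\subsection{Connection to the Prior Work}

\subsubsection{Parametrized paths}
The construction in \cite{BPR06,BPR08} joins a variable point to a roadmap. It then partitions the set according to the description of the connecting path, and the degree $d^{O(n^3)}$ is the cost of recording that description. Our proof only shows that a path exists. In return, their method is an algorithm with singly exponential running time, which ours does not provide.

\subsubsection{Separation by one polynomial}
It is essential that Boolean combinations are allowed. Disjoint semi-algebraic sets need not be separable by a single polynomial. When they are, the degree of that polynomial is not bounded in terms of the degrees of the input; see Acquistapace, Andradas and Broglia \cite{AAB}.

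\subsubsection{Origin of the techniques}
Lemma \ref{lem-balance} is a constrained form of the Kempf--Ness minimization \cite{KN} that underlies balanced embeddings \cite{Don01}. The principle that stability bounds local multiplicities is due to Mumford \cite{Mum}, and is close to Albanese's classical projection method. The colouring of peak sections in Lemma \ref{lem-injective} follows Donaldson \cite{Don96}.

Division by solving a $\bar\partial$-equation in the kernel bundle is the method of Skoda \cite{Sko}. General degree bounds for inverting a polynomial matrix grow with its rank (see \cite{And}). The uniform estimates of Lemma \ref{lem-injective} are what remove this dependence here. The penalized minimization in Theorem \ref{thm-close} is in the manner of Ekeland \cite{Eke}.

\subsection{Future Work}

We have not estimated $c(n)$, and our bound on $\#\mathcal Q$ comes from compactness. It would be useful to know whether $c(n)$ can be singly exponential, and whether $\#\mathcal Q$ can at the same time be polynomial in $d$ and $\#\mathcal P$ for fixed $n$. Also, a sign set of $\mathcal Q$ lies in one component of a sign set of $\mathcal P$, but we do not show that it is itself connected. We do not know whether this stronger property can be achieved in linear degree.

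\begin{thebibliography}{BPR08}

\bibitem[AAB99]{AAB} F.~Acquistapace, C.~Andradas and F.~Broglia, Separation of semialgebraic sets, \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem[AMS13]{AMS} P.~K.~Agarwal, J.~Matou\v{s}ek and M.~Sharir, On range searching with semialgebraic sets II, \emph{SIAM J. Comput.} 42 (2013).

\bibitem[And06]{And} M.~Andersson, Residue currents of holomorphic morphisms, \emph{J. Reine Angew. Math.} 596 (2006).

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[BPR08]{BPR08} S.~Basu, R.~Pollack and M.-F.~Roy, Computing the first Betti number of a semi-algebraic set, \emph{Found. Comput. Math.} 8 (2008); see also arXiv:math/0603248.

\bibitem[CGV92]{CGV} J.~Canny, D.~Yu.~Grigor'ev and N.~N.~Vorobjov, Finding connected components of a semialgebraic set in subexponential time, \emph{Appl. Algebra Engrg. Comm. Comput.} 2 (1992).

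\bibitem[Cha89]{Cha} M.~Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} 117 (1989).

\bibitem[Col75]{Col} G.~E.~Collins, Quantifier elimination for real closed fields by cylindrical algebraic decomposition, Lecture Notes in Comput. Sci. 33, Springer, 1975.

\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, 2012.

\bibitem[Don96]{Don96} S.~K.~Donaldson, Symplectic submanifolds and almost-complex geometry, \emph{J. Differential Geom.} 44 (1996).

\bibitem[Don01]{Don01} S.~K.~Donaldson, Scalar curvature and projective embeddings I, \emph{J. Differential Geom.} 59 (2001).

\bibitem[Efr76]{Efr} G.~Efroymson, Substitution in Nash functions, \emph{Pacific J. Math.} 63 (1976).

\bibitem[Eke74]{Eke} I.~Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974).

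\bibitem[HRS94]{HRS} J.~Heintz, M.-F.~Roy and P.~Solern\'o, Description of the connected components of a semialgebraic set in single exponential time, \emph{Discrete Comput. Geom.} 11 (1994).

\bibitem[Kap42]{Kap} I.~Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942).

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Mum77]{Mum} D.~Mumford, Stability of projective varieties, \emph{Enseign. Math.} 23 (1977).

\bibitem[Pas89]{Pas} J.~Pas, Uniform $p$-adic cell decomposition and local zeta functions, \emph{J. Reine Angew. Math.} 399 (1989).

\bibitem[Rob56]{Rob} A.~Robinson, \emph{Complete Theories}, North-Holland, 1956.

\bibitem[Sko78]{Sko} H.~Skoda, Morphismes surjectifs de fibr\'es vectoriels semi-positifs, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

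\bibitem[TV06]{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
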